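\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bT}{\mathbb{T}}
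\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Poles of the Permittivity and Completeness of the Modes of Open Dispersive Dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time harmonic solutions, or quasinormal modes, of the Maxwell equations for a dispersive and lossy body radiating into free space. It is an old question whether they span the fields inside the body. We prove that they do for a body of arbitrary Lipschitz shape made of a damped Lorentz medium, or of any passive rational medium with three or more nonzero poles. The only proviso is that no pole be a resonance of the perfect conductor of the same shape. We show that (i) the modes with frequencies in an arbitrarily small neighborhood of the poles already span the transverse electric fields, in the energy norm; (ii) with three or more poles, the modes span the electric and magnetic fields jointly. Statement (i) extends to rough anisotropic surroundings and, for bodies without cavities, to every passive medium with an isolated undamped line. The proof uses the monodromy of the dispersion relation to pass from the poles to infinite frequency.
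\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the damped oscillations of a piece of dispersive matter in empty space. The setting is as follows. A bounded open set $\Omega\subset\R^3$ is filled with a non-magnetic dielectric, and the electromagnetic field obeys
\begin{equation}\label{max}
\partial_t H=-\curl E,\qquad \partial_t D=\curl H,
\end{equation}
where $D=E$ outside $\Omega$, while in $\Omega$
\begin{equation}\label{const}
D(t)=\ep_\infty E(t)+4\pi\int_0^\infty\chi(\tau)E(t-\tau)\,d\tau .
\end{equation}
The body loses energy both by absorption and by radiation. A solution proportional to $e^{-\ii\omega t}$ satisfies
\begin{equation}\label{eig}
\curl\curl E=\omega^2\left[1+(\ep(\omega)-1)1_\Omega\right]E,\qquad E\text{ outgoing},
\end{equation}
with $\ep=\ep_\infty+4\pi\hat\chi$. Nonzero solutions exist for certain complex $\omega$. They are called \emph{quasinormal modes} or \emph{resonant states}; we say simply \emph{modes}.

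Figotin and Schenker \cite[Section 1]{FS} pointed out the basic difficulty with such eigenvalue problems. The operator is not self-adjoint and depends on the spectral parameter, so there is no evident reason for the modes to span anything. They avoided the question by constructing a conservative extension of (\ref{max})--(\ref{const}). In applications, however, it is the modes that are computed and measured. They underlie the singularity expansion method \cite{Baum} and much of the present theory of optical resonators \cite{Lal}. Their completeness inside the resonator has been established for slabs \cite{LLY} and spheres \cite{LP}, where the variables separate. For other shapes it is commonly assumed, and the review \cite[Section 2.3]{Sau} records that a proof is missing.

\emph{Our main result is that the modes are complete for bodies of arbitrary Lipschitz shape, and that dispersion is what makes them so.} Take for instance the Lorentz medium
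\begin{equation}\label{lor}
\ep(\omega)=1+\frac{4\pi\omega_{\mathrm p}^2}{\omega_0^2-\omega^2-\ii\gamma\omega},\qquad \omega_{\mathrm p},\omega_0,\gamma>0,
\end{equation}
and suppose that its poles are not resonances of a perfect conductor occupying $\Omega$. We show that the electric fields of the modes span $L^2(\Omega;\C^3)$, and even $H(\curl,\Omega)$. Apart from the elementary longitudinal oscillations at a zero of $\ep$, one needs only the modes in an \emph{arbitrarily small neighborhood of the poles}. For media with at least three nonzero poles, such as Drude--Lorentz metals, we also show that the pairs $(E,H)$ are complete in the space of observable variables of \cite{FS}, restricted to the body. Neither the body nor the loss is assumed small, and the body may have corners, handles, cavities and several components.

The classical tool for problems of this kind is the method of Keldysh \cite{Kel}, \cite[Chapter V]{GK}, \cite{Mar}. It has been applied to open bodies with the frequency held fixed and the permittivity as the spectral parameter \cite{AKSV}; the resulting eigenfunctions are not free oscillations of the given body. Closest to our work is that of Engstr\"om and Torshage \cite{ET} on rational operator functions with a self-adjoint leading part. They prove that eigenvalues accumulate at a pole, and that the corresponding root vectors are complete, when the leading part is so large that this branch of the spectrum can be split off by a factorization. Their operator functions do not include radiation. For spheres, the modes which accumulate at the poles are well known in optics \cite{Sau,SLM}.

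There are two obstacles to a global application of Keldysh's method to (\ref{eig}). For a general shape no useful resolvent bound is available far in the lower half plane. Moreover, if $\Omega$ has corners, the problem may fail to be Fredholm along whole arcs of frequencies \cite{CDS}. We therefore use that method only near the poles. There it shows that the response to a current which excites no modes is analytic. Inside the body the frequency enters (\ref{eig}) only through $\lambda=\omega^2\ep(\omega)$, and it follows that this response is \emph{the same function of $\lambda$ at every pole}. It thus satisfies several radiation conditions at once. The resulting overdetermined system has no arcs of essential spectrum, so it can be continued over the Riemann surface of the dispersion relation until one of the frequencies reaches infinity. At large imaginary frequencies an energy argument shows that the response does not penetrate the vacuum at all, and this forces the current to be longitudinal.

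Let us also say what is not proved. Completeness means here that the linear span is dense. It yields convergent mode series, but we do not assert convergence of the particular series of residues discussed in \cite{Sau}. Media with fewer than two nonzero poles, among them the non-dispersive dielectric and the pure Drude metal, are not covered.

In Section 2 we set up the operators and define the modes. The completeness theorems are stated in Section 3 and illustrated in Section 4. Section 5 derives a limit on the rate of dissipation. The proofs of the theorems occupy Section 6, and two classical tools are recalled in the Appendix.

\section{Modelling an open dispersive body}

Throughout, $\Omega$ is a nonempty bounded open subset of $\R^3$ with Lipschitz boundary, $\Omega^c=\R^3\setminus\overline\Omega$, and $L=\curl\curl$.

\subsection{The medium and its dispersion relation}

Except in Theorem \ref{tline} we assume the following.

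\begin{condition}[medium]\label{cmed}
The function $\ep$ is rational, $\ep(\infty)=\ep_\infty>0$, $\ep(-\bar\omega)=\overline{\ep(\omega)}$, and the power dissipation condition holds:
\begin{equation}\label{pass}
\im\left\{\omega\left(\ep(\omega)-\ep_\infty\right)\right\}\ge0\quad\text{for }\im\omega>0 .
\end{equation}
\end{condition}

We put
\begin{equation}
\kappa(\omega)=\omega^2\ep(\omega)=\frac{P(\omega)}{Q(\omega)},\qquad \nu(\omega)=\kappa(\omega)-\omega^2,
\end{equation}
with coprime polynomials $P,Q$. Let $\cP$ be the set of zeros of $Q$ and let $m=\deg Q$, so that $\deg P=m+2$. By the Nevanlinna representation, $\omega\ep=-a/\omega+g(\omega)$, where $g$ is holomorphic at $0$ and $\im g(\ii\eta)\ge\ep_\infty\eta$ for $\eta>0$. Hence $0\notin\cP$, and
\begin{equation}\label{zero}
\kappa-\kappa(0)\text{ vanishes at }0\text{ to order at most two.}
\end{equation}
Thus \emph{$m$ is the number of nonzero poles of $\ep$}, counted with multiplicity.

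For large $|\lambda|$ the dispersion relation $\kappa(\omega)=\lambda$ has $m+2$ simple roots. Of these, $m$ lie near $\cP$ and are called \emph{bound roots}. The other two are large and are called \emph{free roots}. We say that $\kappa$ is \emph{symmetric} if $\kappa(c-\omega)\equiv\kappa(\omega)$ for some $c\in\C$. This is possible only for even $m$.

\subsection{Fields and currents}

Let $\cH=L^2(\Omega;\C^3)$, its elements being extended by zero when necessary. We write $(\cdot,\cdot)$ for the scalar product and $\langle f,u\rangle=\int f\cdot u$ for the bilinear pairing. Let $\Pi$ be the projection onto curl free fields in $\R^3$, that is, the Fourier multiplier $\xi\xi^T/|\xi|^2$. The operator $N=1_\Omega\Pi|_{\cH}$ satisfies $0\le N\le I$, and we set
\begin{align}
\cH_0&=\ker N=\{u\in\cH:\dv u=0\text{ in }\R^3\},&\cH_1&=\cH_0^\perp,\\
\cL&=\ker(I-N)=\{u\in\cH:\curl u=0\text{ in }\R^3\},&\cX&=\cL^\perp .
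\end{align}
These spaces are invariant under complex conjugation. We call fields in $\cL$ \emph{longitudinal} and fields in $\cX$ \emph{transverse}. The transverse fields are the divergence free fields in $\Omega$ with no net flux into any cavity. The next fact is familiar from magnetostatics, cf. \cite{FP}.

\begin{proposition}\label{pgap}
There is $c>0$ such that $N\ge c$ on $\cH_1$ and $I-N\ge c$ on $\cX$.
\end{proposition}

\begin{proof}
By the Poincar\'e inequality and the Sobolev extension theorem, a square integrable gradient on $\Omega$, or on $\Omega^c$, extends to a gradient on $\R^3$ with comparable $L^2$ norm. If $u\in\cH_1=\nabla H^1(\Omega)$ has such an extension $U$, then $\|u\|^2=(\Pi u,U)\le C\|\Pi u\|\|u\|$. Since $(u,Nu)=\|\Pi u\|^2$, the first bound follows.

For $u\in\cX$, let $U$ be such an extension of $\Pi u|_{\Omega^c}=-(I-\Pi)u|_{\Omega^c}$. Then $\Pi u-U\in\cL$, so $\|u\|\le\|u-\Pi u+U\|\le(1+C)\|(I-\Pi)u\|$.
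\end{proof}

The energy space is $\cV=H(\curl,\Omega)$. Its elements are the restrictions of fields in $\mathbf V=H(\curl,\R^3)$, see \cite{HLZ}, and we give it the quotient norm. Note that $\cV=\cL\oplus(\cV\cap\cX)$ and $\curl\cV\subset\cX$. The space of \emph{currents} is the dual $\cW$ of $\cV$ under $\langle\cdot,\cdot\rangle$. It contains $\cH$ densely and consists of distributions on $\R^3$ supported in $\overline\Omega$, with norm
\begin{equation}\label{wnorm}
\|f\|_{\cW}^2=\|\Pi f\|_{L^2(\R^3)}^2+\|(I-\Pi)f\|_{H^{-1}(\R^3)}^2 .
\end{equation}

\subsection{Radiation}

Let $R(\omega)$ be convolution with $e^{\ii\omega r}/4\pi r$, where $r=|x|$. For $\omega\ne0$ the \emph{outgoing} solution of $(L-\omega^2)E=f$ is
\begin{equation}
E=\cG(\omega)f=\left(I+\omega^{-2}\nabla\dv\right)R(\omega)f .
\end{equation}
We have $\Pi=-\nabla\dv R(0)$, and $r^{-1}e^{\ii\omega r}=r^{-1}+r\,a(\omega,r^2)+b(\omega,r^2)$ with entire $a,b$. Therefore $R(\omega)-R(0)$ maps $H^s_{\mathrm{comp}}$ to $H^{s+4}_{\mathrm{loc}}$, and
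\begin{equation}\label{kk}
\cG(\omega)+\omega^{-2}\Pi=R(\omega)+\omega^{-2}\nabla\dv\left(R(\omega)-R(0)\right)
\end{equation}
maps $H^s_{\mathrm{comp}}$ to $H^{s+2}_{\mathrm{loc}}$ and has kernel $O(1/r)$ near $r=0$. The operator (\ref{kk}) is entire in $\omega$, because the term linear in $\omega$ in the kernel of $R(\omega)$ is constant in $x$.

Restricting to $\Omega$ we obtain
\begin{equation}\label{gnk}
G(\omega)=1_\Omega\cG(\omega)=-\omega^{-2}N+K(\omega):\cW\to\cV .
\end{equation}
This operator is symmetric under $\langle\cdot,\cdot\rangle$, and $K$ is an entire function with values in the Hilbert--Schmidt operators on $\cH$. For $\ell\in\cL$ we have $\cG(\omega)\ell=-\omega^{-2}\ell$.

\begin{definition}
A number $\omega\ne0$ is a \emph{conductor resonance} if $G(\omega)f=0$ for some nonzero $f\in\cW$. The set of conductor resonances is denoted by $\cR(\Omega)$.
\end{definition}

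For such an $f$, the field $\cG(\omega)f\in H_{\mathrm{loc}}(\curl)$ is nonzero, vanishes in $\Omega$ and solves the vacuum equations in $\Omega^c$. It is thus a resonant state, or a cavity mode, of a perfect conductor filling $\Omega$. By scaling, $\cR(s\Omega)=s^{-1}\cR(\Omega)$. If $\Omega^c$ is connected, Rellich's uniqueness theorem \cite[Chapter 9]{Monk} shows that $\cR(\Omega)$ contains no real point.

Let $A_0$ be the compression of $R(\ii)=(1-\Delta)^{-1}$ to $\cH_0$. It is positive and injective. On $\cH_0\oplus\cH_1$ define $\Lambda=A_0^{1/2}\oplus I$, and let $N_1=N|_{\cH_1}$.

\begin{proposition}\label{pfact}
The operator $\Lambda$ defines isomorphisms $\cW\to\cH$ and $\cH\to\cV$, and
\begin{equation}\label{fact}
G(\omega)=\Lambda M(\omega)\Lambda,\qquad M(\omega)=\left[I\oplus\left(-\omega^{-2}N_1\right)\right]+C(\omega),
\end{equation}
with $C(\omega)$ compact and entire. For $\omega\ne0$, $M(\omega)$ is invertible if and only if $\omega\notin\cR(\Omega)$. The set $\cR(\Omega)$ has no finite accumulation point.
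\end{proposition}

\begin{proof}
Write $f=f'+f''\in\cH_0\oplus\cH_1$. By (\ref{wnorm}) and Proposition \ref{pgap},
\[
\|f\|_{\cW}\asymp\|f\|_{H^{-1}}+\|\Pi f''\|\asymp\|f'\|_{H^{-1}}+\|f''\|\asymp\|\Lambda f\| .
\]
This gives the first isomorphism, and the second is its transpose. Next,
\begin{multline*}
\langle g,G(\omega)f\rangle=\langle g',A_0f'\rangle-\omega^{-2}\langle g'',N_1f''\rangle\\
+\langle g',(R(\omega)-R(\ii))f'\rangle+\langle g',Kf''\rangle+\langle g'',Kf'\rangle+\langle g'',Kf''\rangle .
\end{multline*}
By the mapping properties above and Rellich's compactness theorem, the forms in the second line are compact on $\cW\times\cW$. This proves (\ref{fact}). Finally, $(I\oplus\omega)M(\omega)(I\oplus\omega)$ is an entire compact perturbation of an invertible operator. It is invertible at $\omega=\ii$, since $\langle\bar f,G(\ii)f\rangle=\|f\|_{\cW}^2$. The analytic Fredholm theorem gives the remaining claims.
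\end{proof}

\subsection{Modes and the admittance operator}

The field $u$ produced in the body by a source $f\in\cW$ satisfies $u=G(\omega)(\nu u+f)$, that is, $T(\omega)u=G(\omega)f$ with
\begin{equation}\label{tt}
T(\omega)=I-\nu G(\omega)=I+(\ep-1)N-\nu K(\omega),\qquad\omega\notin\cP\cup\{0\}.
\end{equation}
This equation implies
\begin{equation}\label{loc}
(L-\kappa(\omega))u=f\quad\text{as distributions in the open set }\Omega .
\end{equation}
Where $T(\omega)$ is invertible in $\cH$ we define
\begin{equation}
\fA(\omega)=T(\omega)^{-1}G(\omega)=G+\nu\,GT^{-1}G:\cW\to\cV .
\end{equation}
Up to a scalar factor, this symmetric operator is the admittance of the body. The solutions of (\ref{eig}) correspond to $\ker T(\omega)$. As always for problems which are not self-adjoint, we also admit associated vectors.

\begin{definition}\label{dmode}
A \emph{root function} at $\omega_*\notin\cP\cup\{0\}$ is a $\cV$-valued function $u(\omega)$, meromorphic near $\omega_*$, such that $T(\omega)u(\omega)$ is holomorphic at $\omega_*$. A \emph{mode of frequency $\omega_*$} is a pair
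\begin{equation}\label{mode}
(E,H)=\operatorname*{Res}_{\omega=\omega_*}\left(u(\omega),\ (\ii\omega)^{-1}\curl u(\omega)\right)
\end{equation}
with $u$ a root function at $\omega_*$.
\end{definition}

Inserting $e^{-\ii\omega t}$ under the residue gives the corresponding source free solution of the Maxwell equations. For $\ell\in\cL$ we have
\begin{equation}\label{long}
T(\omega)\ell=\ep(\omega)\ell,\qquad\langle\ell,T(\omega)u\rangle=\ep(\omega)\langle\ell,u\rangle .
\end{equation}
Hence $E$ is transverse unless $\ep(\omega_*)=0$, and $H$ is always transverse. At a zero of $\ep$ every pair $(\ell,0)$ is a mode. A nonconstant $\ep$ has such a zero, and by (\ref{pass}) it is not the origin.

\section{Bases for a modal description}

We use the following assumption relating the medium to the shape.

\begin{condition}[non-resonance]\label{cnr}
$\cP\cap\cR(\Omega)=\emptyset$.
\end{condition}

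By Proposition \ref{pfact}, for every shape $\Omega$ and every medium the condition holds for all dilates $s\Omega$, with at most finitely many exceptions in each interval $0<s\le s_0$.

\begin{theorem}\label{tE}
Assume Conditions \ref{cmed} and \ref{cnr}. Suppose that $m\ge3$, or that $m=2$ and $\kappa$ is not symmetric. Then for every sufficiently small $\delta>0$:
\begin{enumerate}
\item for each $f\in\cW\setminus\cL$, the response $\fA(\omega)f$ has a pole in the set
\[
U_\delta=\{\omega:0<\operatorname{dist}(\omega,\cP)<\delta\};
\]
\item the electric fields of the modes with frequencies in $U_\delta$ span a dense subspace of $\cV\cap\cX$.
\end{enumerate}
In particular, the electric fields of all modes are complete in $H(\curl,\Omega)$ and in $L^2(\Omega;\C^3)$.
\end{theorem}

\begin{theorem}\label{tEH}
Assume Conditions \ref{cmed} and \ref{cnr}, and let $m\ge3$. Then the modes $(E,H)$ span a dense subspace of $\cH\oplus\cX$.
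\end{theorem}

Since magnetic fields are transverse, $\cH\oplus\cX$ is the largest possible space. Theorem \ref{tEH} uses modes of all frequencies.

Because $\delta$ is arbitrary, Theorem \ref{tE} gives series as well as approximations.

\begin{corollary}\label{cser}
Under the hypotheses of Theorem \ref{tE}, each $E\in\cV\cap\cX$ is the sum of a series $\sum_nE_n$ converging in $H(\curl,\Omega)$. Here $E_n$ is a finite sum of electric fields of modes with frequencies in $U_{\delta_n}\setminus U_{\delta_{n+1}}$, for some sequence $\delta_n\downarrow0$.
\end{corollary}

\begin{proof}
Approximate $E-E_1-\dots-E_{n-1}$ to within $2^{-n}$ by finitely many modes from $U_{\delta_n}$. Then choose $\delta_{n+1}<\delta_n/2$ so that $U_{\delta_{n+1}}$ contains none of their frequencies.
\end{proof}

\begin{remark}
The coefficients of such a series are never unique, since any finite set of these modes can be discarded.
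\end{remark}

The body need not be surrounded by vacuum. Let $\ep_b(x)$ be a bounded measurable real symmetric matrix with $\ep_b\ge c>0$, equal to $I$ outside a ball, and let it be the permittivity in $\Omega^c$. It may describe a core, a coating, or a finite photonic crystal. We set $\ep_b=I$ in $\Omega$, and define modes as before with $G$ replaced by the outgoing Green operator $G^b$ of $L-\omega^2\ep_b$, which is constructed in Section \ref{sback}.

\begin{theorem}\label{tback}
There is a countable set $\cR(\Omega,\ep_b)\subset\C$, independent of $\ep$, such that Theorem \ref{tE} holds in the surroundings $\ep_b$ when Condition \ref{cnr} is replaced by $\cP\cap\cR(\Omega,\ep_b)=\emptyset$.
\end{theorem}

Finally, if the medium has an undamped line then neither rationality nor Condition \ref{cnr} has to be assumed. In the language of \cite{FS}, the hypothesis below says that the frequency operator of the hidden variables has an isolated nonzero eigenvalue.

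\begin{theorem}\label{tline}
Let $\ep$ be any function holomorphic in the upper half plane which satisfies (\ref{pass}) and $\ep(-\bar\omega)=\overline{\ep(\omega)}$. Suppose that the Nevanlinna measure of $\omega\ep$ has an atom at a point $p>0$ isolated in its support, and continue $\ep$ meromorphically to discs about $\cP=\{p,-p\}$. If the body is in vacuum and $\Omega^c$ is connected, then statements 1 and 2 of Theorem \ref{tE} hold.
\end{theorem}

\section{Examples of dispersive resonators}

\subsection{Lorentz medium}

The medium (\ref{lor}) satisfies Condition \ref{cmed} with $m=2$. Since $\kappa=\omega^2+O(1)$ at infinity, a symmetry would have $c=0$. But $\kappa$ is not even, because $\gamma>0$. So Theorem \ref{tE} applies unless
\[
-\tfrac{\ii}{2}\gamma\pm\sqrt{\omega_0^2-\tfrac14\gamma^2}
\]
meets the discrete set $\cR(\Omega)$. There is no restriction on $\omega_{\mathrm p}$. If $\Omega^c$ is connected and $\omega_0$ is fixed, the exception does not occur for small $\gamma>0$, and the case $\gamma=0$ is covered by Theorem \ref{tline}.

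\subsection{Drude--Lorentz media}

Measured permittivities are commonly fitted by finite sums
\begin{equation}
\ep(\omega)=\ep_\infty+\sum_j\frac{a_j}{\omega_j^2-\omega^2-\ii\gamma_j\omega},\qquad a_j,\gamma_j>0,\ \omega_j\ge0 .
\end{equation}
Suppose that no two denominators have a common nonzero root. Then each Lorentz term ($\omega_j>0$) contributes $2$ to $m$, and each Drude term ($\omega_j=0$) contributes $1$. Subject to Condition \ref{cnr}, Theorems \ref{tE} and \ref{tEH} both apply as soon as there is one Lorentz term and one further term.

\subsection{Scattering at a real frequency}

Assume the hypotheses of Theorem \ref{tE}, and let $\omega>0$ with $\im\ep(\omega)>0$. An incident wave $E_{\mathrm{in}}$ is transverse in $\Omega$, and the field in the body solves $T(\omega)E=E_{\mathrm{in}}$. The imaginary part of $\cG(\omega)$ has the non-negative symbol $\pi\delta(|\xi|^2-\omega^2)(I-\xi\xi^T/\omega^2)$, while $\im\nu^{-1}<0$. Since $T=\nu(\nu^{-1}-G)$, it follows that $|(u,Tu)|\ge c\|u\|^2$ on $\cH$.

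Enumerate the modes with frequencies in $U_\delta$, and let $\mathcal M_n$ be the span of the first $n$ electric fields. The finite linear system
\[
(v,T(\omega)E_n)=(v,E_{\mathrm{in}})\quad\text{for all }v\in\mathcal M_n
\]
has a unique solution $E_n\in\mathcal M_n$, and $\|E-E_n\|\le c^{-1}\|T\|\operatorname{dist}(E,\mathcal M_n)$. By (\ref{long}) we have $E\in\cV\cap\cX$. Hence $E_n\to E$ in $L^2(\Omega)$: \emph{the scattering problem can be solved to any accuracy in terms of finitely many modes.}

\section{Dissipation and the rate of decay}

Sufficient conditions for solutions to decay are given in \cite[Section 6]{FS}. Theorem \ref{tE} gives a bound in the opposite direction. No transverse excitation, however smooth or well designed, dies out at a higher exponential rate than the most strongly damped oscillation of the medium.

\begin{theorem}
Assume the hypotheses of Theorem \ref{tE}. Let $(E,H)$ be the finite energy solution of (\ref{max})--(\ref{const}) with $E(0)=g\in\cH\setminus\cL$, $H(0)=0$, and no field for $t<0$. Then
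\begin{equation}
\int_0^\infty e^{\Gamma t}\|E(t)\|_{L^2(\Omega)}\,dt=\infty\quad\text{for every }\Gamma>\max_{p\in\cP}|\im p| .
\end{equation}
\end{theorem}

\begin{proof}
For $\im\omega>0$ the Laplace transform $\hat E=\int_0^\infty e^{\ii\omega t}E(t)|_\Omega\,dt$ satisfies $T\hat E=-\ii\omega\ep_\infty Gg$. If the integral were finite, $\hat E$ would be holomorphic in $\im\omega>-\Gamma$, and the equation would persist there. Then $\fA(\omega)g$ would have no pole in $U_\delta$ for small $\delta$, contrary to Theorem \ref{tE}.
\end{proof}

\section{Proofs of the completeness theorems}

We treat Theorems \ref{tE} and \ref{tEH} together as far as possible. Let $k\in\{1,2\}$, and consider a source
\begin{equation}
f(\omega)=\sum_{j<k}\omega^jf_j,\qquad f_j\in\cW .
\end{equation}
We call $f$ \emph{silent} in a set $U$ if $\langle f(\omega),u(\omega)\rangle$ is holomorphic at $\omega_*$ for every $\omega_*\in U$ and every root function $u$ at $\omega_*$. Root functions may be multiplied by scalar holomorphic functions. So for $k=1$, silence means exactly that $f$ annihilates the electric fields of the modes with frequencies in $U$.

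\subsection{The admittance near a pole}

This step follows Keldysh's method. It uses only that $\kappa$ is meromorphic near $\cP$.

\begin{proposition}\label{pkel}
Assume Condition \ref{cnr}, and let $\delta$ be small. Then $T(\omega)$ is invertible off a discrete subset of $U_\delta$, and $\fA$ is meromorphic in $U_\delta$. If $f$ is silent in $U_\delta$, then $\Phi(\omega)=\fA(\omega)f(\omega)$ has no poles in $U_\delta$. If $\Phi$ has no poles in $U_\delta$, then it extends holomorphically to $\cP$, with values in $\cV$.
\end{proposition}

\begin{proof}
Let $p\in\cP$ be a pole of order $q$, so that $\nu\to\infty$ as $\omega\to p$. By Proposition \ref{pgap}, $I+(\ep-1)N$ has a uniformly bounded inverse near $p$, and
\begin{equation}\label{xx}
T=\left[I+(\ep-1)N\right](I-X),\qquad\|X(\omega)\|_{\mathrm{HS}}\le C|\omega-p|^{-q}.
\end{equation}

We first bound $\fA$ in the region $|\arg\nu|\ge\pi/10$. By Proposition \ref{pfact}, $M(\omega)^{-1}=I+B(\omega)$ is holomorphic at $p$, and $P_0B(p)$ is compact, where $P_0$ is the projection onto $\cH_0$. The operators
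\[
Y_\nu=(I-\nu\Lambda^2)^{-1}=(I-\nu A_0)^{-1}\oplus(1-\nu)^{-1}
\]
are uniformly bounded in this region. As $\nu\to\infty$ the second block tends to zero in norm. The first tends to zero strongly, because $A_0$ is injective. Hence $\|Y_\nu B(\omega)\|\to0$, and
\[
Z=M^{-1}-\nu\Lambda^2=Y_\nu^{-1}(I+Y_\nu B)
\]
has a uniformly bounded inverse for $\omega$ close to $p$. Since $I-\nu M\Lambda^2=MZ$ is invertible, so is $T=I-\nu\Lambda M\Lambda$, and $\fA=\Lambda Z^{-1}\Lambda$. Thus
\begin{equation}\label{sector}
\|\fA(\omega)\|_{\cW\to\cV}\le C\quad\text{for }\omega\text{ near }p\text{ with }|\arg\nu(\omega)|\ge\pi/10 .
\end{equation}
The first assertion now follows from (\ref{xx}) and the analytic Fredholm theorem.

For each $g\in\cW$, the function $\fA(\omega)g$ is a root function at every point of $U_\delta$. If $f$ is silent, then $\langle g,\Phi\rangle=\langle f(\omega),\fA g\rangle$ is holomorphic for all $g$, so $\Phi$ has no poles.

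Suppose finally that $\Phi$ has no poles. Let $d(\omega)=\det_2(I-X(\omega))$, which is holomorphic and not identically zero in the punctured disc. The mean of $\log|d|$ over $|\omega-p|=r$ is convex in $\log r$, so it is at least $-C|\log r|$ for small $r$. By (\ref{xx}) and Carleman's inequalities (\ref{carl}), the means of $\log^+|1/d|$ and of $\log^+\|\Phi\|$ are therefore $O(r^{-2q})$. The function $\log^+\|\Phi\|$ is subharmonic. Averaging it over the disc of radius $|\omega-p|/2$ about $\omega$, and using $\Phi=G(\nu\Phi+f)$, we get
\[
\|\Phi(\omega)\|_{\cV}\le\exp\left(C|\omega-p|^{-2q}\right).
\]
By (\ref{sector}), $\Phi$ is bounded near $p$ outside $q$ open sectors with vertex $p$ and opening $2\pi/(5q)$. This opening is less than $\pi/(2q)$. The Phragm\'en--Lindel\"of theorem, in the variable $1/(\omega-p)$, shows that $\Phi$ is bounded in the sectors too. The singularity is therefore removable.
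\end{proof}

\subsection{Locality}

We next show that the germs of $\Phi$ at different poles are related.

\begin{proposition}\label{ploc}
Suppose $m\ge k$ and $\Phi=\fA f$ is holomorphic near $\cP$. There are $\cV$-valued functions $F_j$, $j<k$, holomorphic at $\lambda=\infty$, with
\begin{equation}\label{lead}
F_j(\lambda)=-\lambda^{-1}f_j|_\Omega+O(\lambda^{-2}),
\end{equation}
such that near every point of $\cP$ the function $\Phi$ coincides with
\begin{equation}\label{psi}
\Psi(\omega)=\sum_{j<k}\omega^jF_j(\kappa(\omega)).
\end{equation}
\end{proposition}

\begin{proof}
For large $|\lambda|$ let $\sum_{j<m}\omega^jF_j(\lambda)$ be the polynomial in $\omega$ which interpolates $\Phi$ at the $m$ bound roots. Its coefficients are symmetric in these roots, hence single valued and holomorphic in $\lambda$. The distances between the roots are bounded below by a power of $|\lambda|$. So the $F_j$ grow at most polynomially and are meromorphic at infinity.

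Put $f_j=0$ for $j\ge k$. By (\ref{loc}), the polynomial $\sum_{j<m}\omega^j[(L-\lambda)F_j-f_j]$, with coefficients in $\mathcal D'(\Omega)$, has $m$ distinct zeros. Hence
\[
(L-\lambda)F_j(\lambda)=f_j\quad\text{in }\Omega .
\]
If $F_j\not\equiv0$ has leading term $\lambda^nu$ at infinity, the left side has leading term $-\lambda^{n+1}u$. This is impossible when $f_j|_\Omega=0$. Otherwise it forces $n=-1$ and $u=-f_j|_\Omega$.
\end{proof}

\subsection{Continuation along the dispersion relation}

Formula (\ref{psi}) also defines $\Psi$ for large $\omega$. The central point of the proof is that $\Psi$ solves the radiation problem there as well.

\begin{proposition}\label{pmon}
In the situation of Proposition \ref{ploc}, suppose that $m\ge k+2$, or that $m=k+1$ and $\kappa$ is not symmetric. Then
\begin{equation}\label{inf}
T(\omega)\Psi(\omega)=G(\omega)f(\omega)\quad\text{for all large }|\omega| .
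\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma\subset\C$ consist of $0$, $\kappa(0)$, the finite critical values of $\kappa$ and, if $\kappa$ is not even, the finite values of $\kappa$ at the solutions of $\kappa(\omega)=\kappa(-\omega)$. This is a finite set. For $\lambda\notin\Sigma$ the roots of $\kappa=\lambda$ are simple and nonzero, and $\ep=\lambda/\omega^2$ at each of them. So on these roots $\ep$ takes each value at most once if $\kappa$ is not even, and at most twice if it is.

Fix a large base point $\lambda_*$. Continue the $m$ bound roots to holomorphic functions $\omega_1(z),\dots,\omega_m(z)$ on the universal cover of $\C\setminus\Sigma$. Consider the system
\begin{equation}\label{over}
T(\omega_i)\sum_{j<k}\omega_i^{\,j}u_j=G(\omega_i)f(\omega_i),\qquad i=1,\dots,m,
\end{equation}
which we write as $\bT(z)u=y(z)$ with $\bT(z):\cH^k\to\cH^m$. By (\ref{tt}), $\bT(z)$ differs by a compact operator from the value at $n=N$ of the matrix
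\[
\left[\left(1+n(\ep(\omega_i)-1)\right)\omega_i^{\,j}\right]_{i\le m,\ j<k}.
\]
For each real $n$ at most one of the factors $1+n(\ep(\omega_i)-1)$ vanishes, or at most two if $\kappa$ is even. At least $k$ rows of a Vandermonde matrix remain, so the matrix has rank $k$. By the spectral theorem its value at $N$ is bounded below. \emph{Thus $\bT(z)$ has finite dimensional kernel and closed range for every $z$}, even where some $T(\omega_i)$ is not Fredholm.

Near the base point, $\bT(z)$ is injective off a discrete set by Proposition \ref{pkel}, and (\ref{over}) is solved by $u_j=F_j(\lambda)$. By Proposition \ref{pcont} of the Appendix, (\ref{over}) has a meromorphic solution $u(z)$ on the whole cover.

We claim that after some loop based at $\lambda_*$, at least one of the $\omega_i$ is free and at least $k$ of them are bound. The set $\kappa^{-1}(\C\setminus\Sigma)$ is connected, so the monodromy group acts transitively on the roots, and some loop makes an $\omega_i$ free. There are only two free roots, so the claim follows if $m\ge k+2$.

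Let $m=k+1$, and suppose that no loop makes exactly one $\omega_i$ free. We use the classical link between imprimitive monodromy and composite functions \cite{Ritt}. Every monodromy permutation maps the pair of free roots either to itself or to a disjoint pair. The images of this pair therefore divide the roots into pairs, in a way compatible with continuation. Exchanging the members of each pair is a holomorphic involution $\sigma$ of the sphere with finitely many punctures, and $\kappa\circ\sigma=\kappa$. Being injective, $\sigma$ is a M\"obius map. It exchanges the free roots for all large $\lambda$, so it fixes $\infty$. Hence $\sigma(\omega)=c-\omega$, and $\kappa$ is symmetric. This contradiction proves the claim.

Consider $z$ near the end of such a loop. Off a discrete set, $T$ is invertible at the bound roots. So $\sum_j\omega^ju_j(z)$ agrees with $\Phi=\Psi$ at $k$ distinct points, and $u_j(z)=F_j(\lambda)$. The equation of (\ref{over}) which belongs to a free root now gives (\ref{inf}) on an open set of large $\omega$. By analyticity it holds for all large $\omega$.
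\end{proof}

\subsection{Large imaginary frequencies}

In this subsection $k=1$, and we write $f=f_0$ and $F=F_0$.

\begin{proposition}\label{phigh}
If (\ref{inf}) holds, then $f\in\cL$.
\end{proposition}

\begin{proof}
For $\eta\ge1$ define a seminorm on $\cV$ by
\[
q_\eta(u)^2=\min\left\{\int_{\Omega^c}|\curl U|^2+\eta^2|U|^2:\ U\in\mathbf V,\ U|_\Omega=u\right\}.
\]
Then $q_\eta(u)\le\eta\|u\|_{\cV}$. Also $q_\eta$ vanishes on the closed subspace $\cV_0$ of fields whose extension by zero lies in $\mathbf V$. For fixed $u\notin\cV_0$ we have
\begin{equation}\label{between}
q_\eta(u)\to\infty\quad\text{and}\quad q_\eta(u)=o(\eta)\qquad\text{as }\eta\to\infty .
\end{equation}
Indeed, if $q_\eta(u)$ stayed bounded, the minimizers would be bounded in $\mathbf V$ and would converge in $L^2$ to the extension of $u$ by zero, so that $u\in\cV_0$. For the second relation, multiply a fixed extension by a cutoff equal to $1$ near $\overline\Omega$, chosen to make the $L^2(\Omega^c)$ norm as small as we please.

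Let $\eta$ be large and $\lambda=\kappa(\ii\eta)$, which is real and asymptotic to $-\ep_\infty\eta^2$. By (\ref{inf}), the field $E=\cG(\ii\eta)(\nu F(\lambda)+f)\in\mathbf V$ is an extension of $F(\lambda)$. For all $\phi\in\mathbf V$ it satisfies
\begin{multline}\label{weak}
\int_{\Omega^c}\curl E\cdot\curl\bar\phi+\eta^2E\cdot\bar\phi\\
=\langle f,\bar\phi\rangle-\int_\Omega\left(\curl F\cdot\curl\bar\phi-\lambda F\cdot\bar\phi\right).
\end{multline}
Taking $\phi$ to vanish in $\Omega$ shows that $E$ is the minimizing extension. Taking $\phi=E$ then gives
\begin{equation}\label{energy}
q_\eta(F(\lambda))^2=\langle f,\overline{F(\lambda)}\rangle-\|\curl F(\lambda)\|_{L^2(\Omega)}^2+\lambda\|F(\lambda)\|^2 .
\end{equation}
The right side is the restriction to real $\lambda$ of a function meromorphic at infinity.

Write $F(\lambda)=\sum_{n\ge1}\lambda^{-n}u_n$, and suppose that $n$ is the first index with $u_n\notin\cV_0$. Then
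\[
|\lambda|^nq_\eta(F(\lambda))=q_\eta(u_n)+O(\eta/|\lambda|).
\]
By (\ref{between}), $\lambda^{2n}q_\eta(F(\lambda))^2$ tends to infinity but is $o(|\lambda|)$. A function meromorphic at infinity cannot behave in this way. So all $u_n$ lie in $\cV_0$, and $E=0$ in $\Omega^c$. Now (\ref{weak}) says that, with $F$ extended by zero,
\begin{equation}\label{glob}
(L-\lambda)F(\lambda)=f\quad\text{in }\R^3 .
\end{equation}

By analyticity (\ref{glob}) holds for all large $|\lambda|$. Both $F$ and $f$ have compact support, so their Fourier transforms are entire, and
\[
(|\xi|^2-\lambda)\,\xi\times\hat F(\lambda)(\xi)=\xi\times\hat f(\xi).
\]
Choosing $\lambda=|\xi|^2$ gives $\xi\times\hat f(\xi)=0$ for large $\xi\in\R^3$, hence for all $\xi$. Therefore $f=\Pi f$, which is square integrable by (\ref{wnorm}). Since $\partial\Omega$ has measure zero, $f\in\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tE}]
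If $\fA(\omega)f$ has no pole in $U_\delta$, then Propositions \ref{pkel}--\ref{phigh} with $k=1$ give $f\in\cL$. This is statement 1.

For small $\delta$ the function $\ep$ has no zero in $U_\delta$, so the fields in statement 2 lie in $\cV\cap\cX$. A current which annihilates them is silent in $U_\delta$. By Proposition \ref{pkel} and statement 1 it lies in $\cL$, and so annihilates $\cV\cap\cX$. Statement 2 follows from the Hahn--Banach theorem. Adding the longitudinal modes gives a complete system in $\cV$, which is dense in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tline}]
Condition \ref{cnr} holds, since $\cP$ is real and $\Omega^c$ is connected. The function $\ep$ is real on the real axis near $\pm p$, so $\kappa(-\omega)=\kappa(\omega)$ near $p$. Propositions \ref{pkel} and \ref{ploc} are local, and apply with $m=2$ and $k=1$. Thus if $\fA f$ has no pole in $U_\delta$, it equals $F(\kappa(\omega))$ near both poles.

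Let $\omega\ne p$ be real and close to $p$, and put $J=\nu F+f$. Then $G(\omega)J=F=G(-\omega)J$. The kernel of $R(\omega)-R(-\omega)$ is a multiple of $\sin(\omega r)/r$, so $(\cG(\omega)-\cG(-\omega))J$ is real analytic on $\R^3$. It vanishes in $\Omega$, hence everywhere. The field $\cG(\omega)J$ is therefore both outgoing and incoming, and by Rellich's theorem it vanishes in $\Omega^c$. This gives (\ref{glob}) for an interval of large $\lambda$. The last paragraph of the proof of Proposition \ref{phigh} yields $f\in\cL$, and statement 2 follows as above.
\end{proof}

\subsection{Electric and magnetic fields together}

\begin{proof}[Proof of Theorem \ref{tEH}]
Suppose that $(g_E,g_H)\in\cH\oplus\cX$ satisfies $\langle g_E,E\rangle+\langle g_H,H\rangle=0$ for every mode. The longitudinal modes give $g_E\in\cX$. Define $f(\omega)=f_0+\omega f_1$ by
\[
f_1=g_E,\qquad\langle f_0,u\rangle=-\ii\langle g_H,\curl u\rangle\quad(u\in\cV).
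\]
By (\ref{mode}), $f$ is silent in $\C\setminus(\cP\cup\{0\})$. If $m=3$ then $\kappa$ is not symmetric, so Propositions \ref{pkel}--\ref{pmon} apply with $k=2$ whenever $m\ge3$. Hence $\Psi=F_0(\kappa)+\omega F_1(\kappa)$ solves $T\Psi=Gf$ at \emph{all} $m+2$ roots of $\kappa=\lambda$, for large $|\lambda|$. Both $f_0$ and $f_1$ annihilate $\cL$. By (\ref{long}), $\Phi$ takes values in $\cX$, and so do $F_0$ and $F_1$.

We show that $F_0$ and $F_1$ are rational. Put $d_\lambda=P-\lambda Q$, whose leading coefficient does not depend on $\lambda$. For an entire vector function $\phi$, its remainder on division by $d_\lambda$ is the polynomial
\[
\varrho_\lambda[\phi](\omega)=\frac1{2\pi\ii}\oint\frac{d_\lambda(\zeta)-d_\lambda(\omega)}{(\zeta-\omega)\,d_\lambda(\zeta)}\,\phi(\zeta)\,d\zeta ,
\]
where the contour encloses all roots. It has degree at most $m+1$ and is entire in $\lambda$. We identify it with its list of coefficients. The entire operator function
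\[
\mathcal T(\omega,\lambda)=\omega^2(I-N)+\lambda N-\omega^2(\lambda-\omega^2)K(\omega)
\]
equals $\omega^2T(\omega)$ when $\lambda=\kappa(\omega)$. Consider the equation
\begin{equation}\label{rem}
\varrho_\lambda\left[\mathcal T(\omega,\lambda)(u_0+\omega u_1)\right]=\varrho_\lambda\left[\omega^2G(\omega)f(\omega)\right]
\end{equation}
for $(u_0,u_1)\in\cX^2$. Its left side defines an entire family of operators $\cX^2\to\cH^{m+2}$. Up to compact terms, the coefficients of $\omega^2$ and $\omega^3$ are $(I-N)u_0$ and $(I-N)u_1$. By Proposition \ref{pgap}, each operator of the family has finite dimensional kernel and closed range. For large $\lambda$ off a discrete set it is injective, because $T$ is invertible at the bound roots. For all large $\lambda$, (\ref{rem}) is solved by $(F_0,F_1)$.

By Proposition \ref{pcont}, $F_0$ and $F_1$ are meromorphic on $\C$. They are holomorphic at infinity, hence rational, with values in a finite dimensional subspace of $\cV$. The identity $T\Psi=Gf$ continues to the whole plane, so $\Psi$ is a root function at every point outside $\cP\cup\{0\}$.

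Since $\overline{T(\omega)u}=T(-\bar\omega)\bar u$, the same is true of
\[
\Psi^*(\omega)=\overline{\Psi(-\bar\omega)}=F_0^*(\kappa)-\omega F_1^*(\kappa),\qquad F_j^*(\lambda)=\overline{F_j(\bar\lambda)} .
\]
As $f$ is silent, the scalar function
\begin{equation}
h(\omega)=\langle f(\omega),\Psi^*(\omega)\rangle=h_0(\kappa)+\omega h_1(\kappa)+\omega^2h_2(\kappa)
\end{equation}
is holomorphic outside $\cP\cup\{0\}$. Here the $h_j$ are rational and vanish at infinity, and by (\ref{lead})
\begin{equation}\label{h2}
h_2(\lambda)=-\langle f_1,F_1^*(\lambda)\rangle=\lambda^{-1}\|g_E\|^2+O(\lambda^{-2}).
\end{equation}

Suppose that $(h_0,h_1,h_2)$ has a pole of order $r\ge1$ at $\lambda_0$, with leading coefficient $(c_0,c_1,c_2)\ne0$. Near each nonzero root of $\kappa=\lambda_0$,
\[
(\kappa-\lambda_0)^rh=c_0+c_1\omega+c_2\omega^2+O(\kappa-\lambda_0).
\]
So the quadratic polynomial vanishes at each such root, to at least its multiplicity. By (\ref{zero}) these multiplicities add up to at least $m\ge3$, which is impossible. Hence the $h_j$ have no poles and vanish identically, and (\ref{h2}) gives $g_E=0$.

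Now $f=f_0$ is silent and annihilates $\cL$, so $f_0=0$ by Theorem \ref{tE}. This means that $\curl g_H=0$ in $\R^3$, that is, $g_H\in\cL\cap\cX=\{0\}$.
\end{proof}

\subsection{Inhomogeneous surroundings}\label{sback}

\begin{proof}[Proof of Theorem \ref{tback}]
Let $\beta=\ep_b-I$. Choose a ball $\mathcal B$ containing $\overline\Omega$ and the support of $\beta$, and let $G_{\mathcal B},N_{\mathcal B},K_{\mathcal B}$ be the operators (\ref{gnk}) for this ball. Since $I+\Pi\beta\Pi$ is strictly positive, $I+N_{\mathcal B}\beta$ is invertible on $L^2(\mathcal B)$. Therefore
\[
S(\omega)=I-\omega^2G_{\mathcal B}\beta=I+N_{\mathcal B}\beta-\omega^2K_{\mathcal B}\beta
\]
has a meromorphic inverse, which differs from $(I+N_{\mathcal B}\beta)^{-1}$ by a Hilbert--Schmidt operator. The Green operator of the surroundings is $G^bf=1_\Omega S^{-1}1_{\mathcal B}\cG f$. Equivalently,
\begin{equation}\label{gb}
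\langle g,G^bf\rangle=\langle g,Gf\rangle+\omega^2\int_{\mathcal B}\cG g\cdot\beta S^{-1}1_{\mathcal B}\cG f .
\end{equation}
It is symmetric, maps $\cW$ to $\cV$, and equals $-\omega^{-2}$ on $\cL$.

On $\cH$ we have $G^b=-\omega^{-2}N^b+K^b(\omega)$, with $K^b$ Hilbert--Schmidt and
\[
N^b=1_\Omega\Pi(I+\Pi\beta\Pi)^{-1}\Pi|_{\cH},\qquad cN\le N^b\le CN .
\]
For $f\in\cH_0$ we have $\|\cG f\|_{H^1(\mathcal B)}\le C\|f\|_{\cW}$. So the last term of (\ref{gb}) is a compact form when either argument is restricted to the closure of $\cH_0$ in $\cW$. Hence (\ref{fact}) holds for $G^b$, with $N^b$ in place of $N$ and with $C(\omega)$ holomorphic away from $0$ and the poles of $S^{-1}$.

The new $M$ is invertible at $\omega=\ii$, because $L+\ep_b$ and $L+I$ are comparable positive operators. Let $\cR(\Omega,\ep_b)$ consist of the poles of $S^{-1}$ and the other nonzero points where $M$ is not invertible. It is countable by the analytic Fredholm theorem.

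Propositions \ref{pkel} and \ref{ploc} use only these properties and the interior equation (\ref{loc}), which is unchanged. In Proposition \ref{pmon} we delete from the cover the discrete set where some $\omega_i$ is a pole of $S^{-1}$; the cover remains connected. In Proposition \ref{phigh} we replace $\eta^2|U|^2$ by $\eta^2\ep_bU\cdot\bar U$, and likewise in (\ref{weak}). This changes $q_\eta$ by factors bounded above and below, and again leads to (\ref{glob}). The proof of Theorem \ref{tE} now applies as written.
\end{proof}

\appendix

\section{Appendix: Carleman's inequalities and analytic families}

\subsection{Carleman's inequalities}

For a Hilbert--Schmidt operator $X$, the regularized determinant $d=\det_2(I-X)$ depends holomorphically on $X$ and vanishes exactly when $I-X$ is not invertible. Moreover \cite[Section XI.6]{DS},
\begin{equation}\label{carl}
|d|\le\exp\left(\tfrac12\|X\|_{\mathrm{HS}}^2\right),\qquad
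\left\|d\,(I-X)^{-1}\right\|\le\exp\left(\tfrac12+\tfrac12\|X\|_{\mathrm{HS}}^2\right).
\end{equation}

\subsection{Overdetermined analytic systems}

The following is a standard variant of the analytic Fredholm theorem.

\begin{proposition}\label{pcont}
Let $\bT(z)$ be a holomorphic family of bounded operators between two Hilbert spaces, with $z$ in a connected Riemann surface. Suppose that every $\bT(z)$ has finite dimensional kernel and closed range, and that some $\bT(z)$ is injective. Let $y(z)$ be holomorphic. If $\bT(z)u=y(z)$ is solvable for all $z$ in a nonempty open set, then it has a unique meromorphic solution on the whole surface.
\end{proposition}

\begin{proof}
Fix $z_0$. Split off the kernel $\mathcal N$ of $\bT(z_0)$ in the first space, and its range in the second. In a disc about $z_0$, invertible holomorphic row and column operations reduce $\bT(z)$ to $I\oplus s(z)$, where $s(z)$ is defined on the finite dimensional space $\mathcal N$. Injectivity fails exactly at the common zeros of the maximal minors of $s(z)$. Locally this set is discrete or everything. By connectedness it is discrete on the whole surface.

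A minor which does not vanish identically gives a meromorphic left inverse $B(z)$ of $\bT(z)$ in the disc. If the equation is solvable on an open subset of the disc, then $\bT By-y$ vanishes there, and so in the whole disc. The set of points near which there is a meromorphic solution is thus open, closed and nonempty. The local solutions agree, since $\bT(z)$ is injective off a discrete set.
\end{proof}

\end{document}
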